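\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\FF}{\mathbb{F}}\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}\newcommand{\MM}{\mathbb{M}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\Dg}{\cD^\times_{\mathrm{gr}}}
\newcommand{\bj}{\mathbf{j}}\newcommand{\ul}{\underline}
\newcommand{\veps}{\varepsilon}\newcommand{\id}{\mathrm{id}}
\newcommand{\ex}{\mathrm{ex}}\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Int}{Int}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\chr}{char}\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
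\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fine gradings over arbitrary fields]{Fine gradings on algebras with
involution and classical Lie algebras over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elduque, Kochetov and Rodrigo-Escudero classified the fine gradings on central
simple algebras with involution over a real closed field. We remove the
hypothesis on the field, giving necessary and sufficient conditions for fineness
in terms of graded-division algebras and hermitian forms of rank one. We solve
these conditions in closed form over finite fields of odd order and over many
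local fields, including $\QQ_p$ for $p\ge5$, where families with no real
counterpart appear. In characteristic not $2$, the results carry over to the
classical central simple Lie algebras, except for type $D_4$ and, in
characteristic $3$, type $A_2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{grading} by a group $G$ on an algebra $\cA$ over a field $\FF$ is a
vector space decomposition $\Gamma:\cA=\bigoplus_{g\in G}\cA_g$ with
$\cA_g\cA_h\subset\cA_{gh}$. If $\cA$ carries an involution, the components must
be invariant under it. A grading is \emph{fine} if no other grading subdivides
its components. In finite dimension every grading comes from a fine one by
merging components, so one wants to know the fine gradings up to
\emph{equivalence}, that is, up to automorphisms and relabeling of components.

For classical simple Lie algebras over algebraically closed fields, the answer
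is in \cite{HPP,E10,EKmon}. Over real closed fields, gradings were classified up
to isomorphism in \cite{BKR}, and fine gradings up to equivalence by Elduque,
Kochetov and Rodrigo-Escudero \cite{EKR}. Over general fields, graded-division
algebras were studied in \cite{BEK,EKgal}, and Rodrigo-Escudero \cite{R20}
reduced fineness on graded-simple algebras \emph{without} involution to fineness
of division gradings.

Our starting point is \cite{EKR}. Over any field, that paper constructs two
families of graded algebras with involution, $\cM(\cD,\varphi_0,q,s,\ul d,\delta)$
and $\cM^\ex(\cD,k)$, from a graded-division algebra $\cD$. It shows that they
contain all fine gradings and decides when two members of the first family are
equivalent. Over a general field, it settles fineness only under additional
hypotheses, all of which imply that $\cD$ itself is finely graded. The real
classification is then completed by proving that a fine grading forces a fine
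grading on $\cD$ \cite[Theorem 4.10]{EKR}. As we shall see, this implication is
already false over the field of three elements.

The purpose of this paper is to determine which members of the two families are
fine, with no restriction on $\FF$ or $\cD$. The results are of three kinds.

\smallskip
\noindent$\bullet$\quad \emph{Arbitrary fields.} The tuple $\ul d$ defines
involutions $\varphi_1,\dots,\varphi_q$ on $\cD$. To each we attach a set
$\cS(\varphi_i)$. For involutions of the first kind in characteristic not $2$,
it records the degrees and squares of certain square-central elements of $\cD$.
If $q\ge1$ and $(q,s)\ne(2,0)$, the grading is fine if and only if
$\bigcap_i\cS(\varphi_i)=\varnothing$. Theorem~\ref{th:main} includes the
remaining values of $(q,s)$, Theorem~\ref{th:ex} treats $\cM^\ex(\cD,k)$, and
Corollary~\ref{cor:class} is the resulting classification.

\smallskip
\noindent$\bullet$\quad \emph{Finite and local fields.} Theorems~\ref{th:quad},
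\ref{th:inner} and~\ref{th:unitary} turn the criteria into closed lists. They
cover all cases over finite fields of odd order, Laurent series fields over
these, and $\QQ_p$ with $p\ge5$. When $-1$ is not a square, there are fine
gradings whose graded-division algebra is not finely graded. Over $\QQ_2$, this
algebra can even be a trivially graded quaternion algebra.

\smallskip
\noindent$\bullet$\quad \emph{Lie algebras.} Section~\ref{se:Lie} transfers
these results to series $A$, $B$, $C$ and $D$.

\smallskip
Over a general field, the classification is relative to graded-division algebras
and rank one forms over them. Some such limitation is to be expected, since the
problem contains Albert's cyclicity problem (Remark~\ref{rm:cyclic}). For
equivalence we use the orbit description from \cite{EKR}, and we do not identify
the acting groups further. Type $D_4$ is not treated.

All algebras are finite-dimensional and all grading groups are abelian, written
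multiplicatively with identity $e$. We put $T_{[n]}=\{t\in T\mid t^n=e\}$ and
$\Int(c):x\mapsto cxc^{-1}$. Results of \cite{EKR} are numbered as in its arXiv
version.

\section{Generalities on gradings}\label{se:gen}

Involutions of graded algebras are understood to be $\FF$-linear and to preserve
degrees. A character $\chi$ of the grading group acts on the component of degree
$g$ as the scalar $\chi(g)$. For a graded-division algebra $\cD$ with support
$T$, the group of nonzero homogeneous elements is denoted by $\Dg$. A refinement
of its grading $\Gamma_\cD$ is again a division grading, and its support $T'$
maps onto $T$. The refinement is proper if and only if it splits $\cD_e$.

If an algebra with involution is central simple as such, its center $\KK$ is
either $\FF$ (first kind) or a quadratic \'etale algebra (second kind). A grading
is of \emph{Type I} if $\KK$ is trivially graded, and of \emph{Type II}
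otherwise. In Type II we have $\chr\FF\ne2$ and $\KK=\FF\oplus\FF\bj$, where
$\bj$ is skew and has degree $f$ of order $2$ \cite[\S3.3]{EKR}.

Let $\varphi_0$ be an involution of $\cD$, let $\delta=\pm1$ and $k=q+2s\ge1$,
and let $0\ne d_i\in\cD_{t_i}$ satisfy $\varphi_0(d_i)=\delta d_i$ for
$1\le i\le q$. Then $\cM(\cD,\varphi_0,q,s,\ul d,\delta)$ is the algebra
$\cR=M_k(\cD)$ with the involution
\[
\varphi(X)=\Phi^{-1}\varphi_0(X^T)\Phi,\qquad
\Phi=\diag\left(d_1,\dots,d_q,
\left[\begin{smallmatrix}0&1\\ \delta&0\end{smallmatrix}\right],\dots,
\left[\begin{smallmatrix}0&1\\ \delta&0\end{smallmatrix}\right]\right),
\]
and the grading $\deg(E_{ij}\otimes d)=g_ig_j^{-1}\deg d$. The grading group is
generated by $T$ and $g_1,\dots,g_k$, with the relations
\begin{equation}\label{eq:rel}
g_1^2t_1^{-1}=\dots=g_q^2t_q^{-1}=g_{q+1}g_{q+2}=\dots=g_{k-1}g_k.
\end{equation}
Put $\veps_i=E_{ii}\otimes1$. For $i\le q$, the restriction of $\varphi$ to
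$\veps_i\cR\veps_i\simeq\cD$ is
\[
\varphi_i:=\Int(d_i^{-1})\circ\varphi_0 .
\]
Next, let $\cM(\cD,k)$ be $M_k(\cD)$, graded by the same formula but without the
relations \eqref{eq:rel}. Then $\cM^\ex(\cD,k)$ is
$\cM(\cD,k)\times\cM(\cD,k)^\op$ with the exchange involution. We use the
following results of \cite{EKR}, all valid over any field.

\begin{enumerate}
\item[(R1)] \cite[Theorem 3.1, Corollaries 3.2 and 4.6]{EKR} A fine grading on a
central simple algebra with involution is equivalent to that of some
$\cM(\cD,\varphi_0,q,s,\ul d,\delta)$, with $(\cD,\varphi_0)$ central simple as
an algebra with involution, or of some $\cM^\ex(\cD,k)$, with $\cD$ central
simple. For any grading that makes the algebra graded-simple, the associated
graded-division algebra has an involution $\varphi_0$ of the same kind. Every
other one is $\Int(c)\varphi_0$ with $c\in\Dg$ and $\varphi_0(c)=\pm c$.
\item[(R2)] \cite[\S4.1]{EKR} Let $\sigma$ fix $1,\dots,q$ and interchange
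$q+2r-1$ with $q+2r$ for each $r$. The components of $\cR$ are
$\cR_t=\bigoplus_iE_{ii}\otimes\cD_t$ for $t\in T$, and spaces
$E_{ij}\otimes\cD_t+E_{\sigma(j)\sigma(i)}\otimes\cD_{t'}$ with $i\ne j$. The two
summands are interchanged by $\varphi$, and they coincide if $j=\sigma(i)$.
\item[(R3)] \cite[Theorem 5.5]{EKR} Let $c\in\Dg$. Up to equivalence, we may
replace one $d_i$ by $\varphi_0(c)d_ic$, which replaces $\varphi_i$ by
$\Int(c)^{-1}\varphi_i\Int(c)$. If $\varphi_0(c)=\pm c$, we may also replace
$(\varphi_0,\ul d,\delta)$ by $(\Int(c)\varphi_0,c\,\ul d,\pm\delta)$, which
changes no $\varphi_i$. In particular, for $q\ge1$ we can arrange that $d_1=1$,
$\delta=1$ and $\varphi_0=\varphi_1$.
\end{enumerate}

\section{Refinements of graded-division algebras}\label{se:div}

In this section $\cD$ is a graded-division algebra with support $T$ and center
$\KK$. It is either central simple over $\FF$, or central simple as an algebra
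with an involution $\varphi_0$. In the latter situation, all involutions of $\cD$
are meant to be of the same kind as $\varphi_0$, and we distinguish two cases:
\begin{itemize}
\item the \emph{quadratic case}: $\chr\FF\ne2$, and $\varphi_0$ is of the first
kind or $\cD$ is of Type II;
\item the \emph{unitary case}: $\varphi_0$ is of the second kind and $\cD$ is of
Type I.
\end{itemize}
The only other possibility is the first kind in characteristic $2$. Note that
$\KK$ is a field whenever $\cD$ is of Type I.

\subsection{The support}

We recall some standard facts (compare \cite{BEK,EKgal}). Let $\LL$ be the center
of $\cD_e$ and $\cC$ the centralizer of $\cD_e$ in $\cD$. The group $T$ acts on
$\LL$ by the rule $xl=t(l)x$ for $x\in\cD_t$, with fixed field $\KK_e$. If $K$ is
the kernel of this action, then $T/K=\Gal(\LL/\KK_e)$.

By the Skolem--Noether theorem, $\cC$ has support $K$ and its components are
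lines over $\LL$. Their commutation factors form an alternating bicharacter
$\beta$ on $K$. Its values are $T$-invariant, so they lie in $\KK_e$. By the
double centralizer theorem, the center of $\cC$ is contained in $\cD_e\KK$. Hence
$\beta$ has radical $\{e,f\}$ in Type II and is nondegenerate in Type I. In the
unitary case, applying $\varphi_0$ shows that its values have norm $1$. Thus:
\begin{equation}\label{eq:roots}
\parbox{.85\textwidth}{in Type I, $\KK$ contains a root of unity of order
$\exp K$, which has norm $1$ in the unitary case.}
\end{equation}
For an involution $\varphi$, write $\tau=\varphi|_\LL$. Applying $\varphi$ to
$xl=t(l)x$ gives
\begin{equation}\label{eq:tau}
\tau t\tau=t^{-1}\text{ on }\LL,\qquad
\varphi(lx)=t\tau(l)\,\varphi(x)\quad(l\in\LL,\ x\in\cD_t).
\end{equation}
Finally, suppose that $\cD_e=\LL$, and consider a proper refinement with
corresponding data $\LL'$ and $K'$. Then $\LL'\subsetneq\LL$, so
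\begin{equation}\label{eq:Kprime}
K'\text{ maps onto }\{t\in T\mid t|_{\LL'}=\id\}\supsetneq K.
\end{equation}

The next lemma is a graded Skolem--Noether theorem. The idea of passing to a
homogeneous component comes from \cite[Lemma 3.3]{E10}.

\begin{lemma}\label{lm:SN}
Let $E\subset\cD$ be a semisimple graded $\KK$-subalgebra. Every injective
degree-preserving $\KK$-algebra homomorphism $\psi:E\to\cD$ is the restriction of
$\Int(c)$ for some $c\in\Dg$.
\end{lemma}

\begin{proof}
The inclusion and $\psi$ make $\cD$ into two faithful modules over the semisimple
algebra $E\otimes_\KK\cD^\op$. There is a nonzero homomorphism between them, that
is, an element $c\ne0$ with $\psi(y)c=cy$ for all $y\in E$. The homogeneous
components of $c$ satisfy the same equations, and the nonzero ones are
invertible.
\end{proof}

For $\cD_e=\FF$, the following is contained in \cite[Lemma 3.5]{EKR}. We need it
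for arbitrary $\cD_e$.

\begin{lemma}\label{lm:elem}
In the quadratic case, $T$ is an elementary $2$-group.
\end{lemma}

\begin{proof}
Each $\cD_t$ contains a nonzero symmetric or skew element. Since
$\varphi_0|_\LL\in\Gal(\LL/\FF)=T/K$, twisting $\varphi_0$ by such an element
gives an involution $\varphi$ that is trivial on $\LL$. By \eqref{eq:tau},
$t^2\in K$ for all $t\in T$. Also, $\varphi$ acts on each line $\cC_k$ by a sign
$\eta(k)$.

Take $0\ne x\in\cD_t$ with $\varphi(x)=\pm x$, and write $x^2=cd$ with
$c\in\cC_{t^2}$ and $d\in\cD_e$. As $x^2$ is symmetric,
$\varphi(d)=\eta(t^2)d$. On $\cD_e$ we have
\[
\Int(x)\,\varphi\,\Int(x)^{-1}=\Int(x^2)\,\varphi=\Int(d)\,\varphi .
\]
So the spaces of symmetric elements of $\varphi$ and of $\Int(d)\varphi$ in
$\cD_e$ have equal dimension. These are involutions of the first kind over
$\LL$, and twisting by a skew element changes the type
\cite[(2.6), (2.7)]{KMRT}. Therefore $\eta(t^2)=1$.

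The same argument applies to $\Int(c')\varphi$ for $0\ne c'\in\cC_k$, and yields
$\beta(k,t^2)\eta(t^2)=1$. Hence $t^2$ is in the radical of $\beta$. Since
$\eta(f)=-1$ in Type II, we get $t^2=e$.
\end{proof}

The elements $a_\chi$ below play the role of an armature in the sense of Tignol
(see \cite{TW}).

\begin{lemma}\label{lm:dec}
Let $\chr\FF\ne2$ and let $(\cD,\varphi_0)$ be of Type I.
\begin{enumerate}
\item[(i)] A character $\chi:T\to\KK^\times$ acts as $\Int(a_\chi)$, where
$a_\chi\in\cC_k$ and $\beta(k,\cdot)=\chi|_K$. If $\varphi_0$ inverts the values
of $\chi$, then every involution preserves $\KK a_\chi$.
\item[(ii)] If $T$ is an elementary $2$-group, then $\cD=\cB\otimes_\FF\cQ$ for
graded subalgebras $\cB$ and $\cQ$ that are invariant under every involution.
Here $\cQ$ is central simple over $\FF$, with support $K$ and $\cQ_e=\FF$, while
$\cB_e=\cD_e$ and the support of $\cB$ acts faithfully on $\LL$.
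\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{lm:SN} gives a homogeneous $a_\chi$, which centralizes $\cD_e$.
Under the extra hypothesis,
$\Int(\varphi(a_\chi))^{-1}=\varphi\chi\varphi=\chi^{-1}$ for any involution
$\varphi$.

(ii) Write $T=T_1\times K$ and let $\cB=\bigoplus_{t\in T_1}\cD_t$. Let $\chi$
run over a basis of the group of characters trivial on $T_1$, and scale each
$a_\chi$ to be symmetric or skew for $\varphi_0$. Then $a_\chi^2\in\FF$, and the
degrees of the $a_\chi$ form a basis of $K$. These elements centralize $\cB$ and
commute up to sign with all homogeneous elements. Let $\cQ$ be the
$\FF$-algebra they generate. It is central simple because $\beta$ is
nondegenerate, and it is invariant under every involution by (R1).
\end{proof}

\subsection{Galois subalgebras}

Let $\cA$ be a central simple algebra over a field $\KK$, with a grading $\Gamma$
that is trivial on $\KK$. A \emph{graded Galois subalgebra} is a pair $(E,H)$,
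where $E$ is a commutative graded $\KK$-subalgebra and $H$ is a finite abelian
group of degree-preserving automorphisms that makes $E$ an $H$-Galois algebra
over $\KK$ \cite[\S18.B]{KMRT}. It is \emph{$\varphi$-stable}, for an involution
$\varphi$, if $\varphi(E)=E$ and $\varphi h\varphi=h^{-1}$ for all $h\in H$. Part
(ii) below is a simple instance of the link between gradings and Galois
extensions developed in \cite{EKgal}.

\begin{lemma}\label{lm:Gal}
\begin{enumerate}
\item[(i)] The spaces
$\cA^{(h)}=\{y\in\cA\mid ya=h(a)y\text{ for all }a\in E\}$ form an $H$-grading.
They are graded for $\Gamma$, so together with $\Gamma$ they define a refinement.
If $(E,H)$ is $\varphi$-stable, then $\varphi$ preserves this refinement.
\item[(ii)] Let $\Gamma'$ be a division grading that refines $\Gamma$ and is
trivial on $\KK$. For any cyclic quotient $H$ of its support, the induced
$H$-grading arises as in {\rm(i)} from a pair $(E,H)$. The algebra $E$ is graded
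for $\Gamma'$, and the pair is stable under every involution that preserves
$\Gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The decomposition is that of $\cA$ as a module over
$E\otimes_\KK E\simeq\prod_{h\in H}E$, and it is clearly multiplicative. The
defining equations are homogeneous. If $\varphi(E)=E$, then
$\varphi(\cA^{(h)})=\cA^{(\varphi h^{-1}\varphi)}$.

(ii) Let $E$ be the center of the identity component of the $H$-grading. Let
$h\in H$ act on $E$ by conjugation with a nonzero $\Gamma'$-homogeneous element
of degree $h$. Over an algebraic closure of $\KK$, a grading by a cyclic group on
a matrix algebra comes from a grading $V=\bigoplus_hV_h$ of its simple module
\cite[Chapter~2]{EKmon}. As every component contains a unit, all $V_h$ are
nonzero. So $E$ becomes the span of the projections onto the $V_h$, which $H$
permutes regularly. Thus $E$ is $H$-Galois and gives back the grading. Stability
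follows from the last formula in the proof of (i).
\end{proof}

For $\cD$ of Type I, a \emph{refining subalgebra} is a graded Galois subalgebra
$(E,H)$ of $\cD$ with $E\not\subset\cC$. This condition says exactly that the
associated refinement splits $\cD_e$.

\begin{proposition}\label{pr:noinv}
Let $\cD$ be central simple over $\FF$.
\begin{enumerate}
\item[(i)] $\Gamma_\cD$ is fine if and only if $\cD$ has no refining subalgebra.
\item[(ii)] Suppose that $\cD_e=\LL$. Then $\Gamma_\cD$ is not fine if and only
if there are $t\in T\smallsetminus K$, of order $n$, and $0\ne x\in\cD_t$ such
that $\FF$ contains a root of unity of order $n$ and the field
$\LL^t(\sqrt[n]{x^n})$ is abelian over $\FF$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Use Lemma~\ref{lm:Gal}. Given a proper refinement, take a cyclic quotient of
$T'$ in which the kernel of $T'\to T$ has nontrivial image.

(ii) Given a proper refinement, use \eqref{eq:Kprime} to choose $t'\in K'$ with
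image $t\notin K$, and take $x\ne0$ of degree $t'$. The root of unity exists by
\eqref{eq:roots}. The abelian group $T'$ acts by conjugation on the \'etale
algebra $\LL'[x]$, with fixed algebra $\FF$. It is therefore transitive on the
geometric points, and the absolute Galois group, which commutes with it, acts on
them through an abelian group. So the minimal polynomial of $x$ splits in an
abelian extension of $\FF$. Since $\LL^t[x]\simeq\LL^t[X]/(X^n-x^n)$, the $n$-th
roots of $x^n\in\LL^t$ are roots of this polynomial.

Conversely, let $\MM=\LL^t$ and $\xi=\sqrt[n]{x^n}$. Any
$\gamma\in\Gal(\MM(\xi)/\FF)$ commutes with $\Gal(\MM(\xi)/\MM)$, so
$\gamma(\xi)/\xi\in\MM$. Let $\gamma$ act on $E=\MM[x]$ as itself on $\MM$ and by
$x\mapsto(\gamma(\xi)/\xi)x$. Together with the maps $x\mapsto\zeta x$ for
$\zeta^n=1$, these automorphisms generate an abelian extension $H$ of
$\Gal(\MM/\FF)$ by $\ZZ_n$. Then $(E,H)$ is a refining subalgebra.
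\end{proof}

\subsection{Common refinements}

\begin{df}\label{df:S}
Let $\varphi$ be an involution of $\cD$. In the quadratic case, put
\[
\cS(\varphi)=\{(\deg x,\ x^2\FF^{\times2})\mid
x\in\Dg\smallsetminus\cC,\ x^2\in\FF^\times,\ \varphi(x)=\pm x\}.
\]
In the other cases, let $\cS(\varphi)$ consist of the isomorphism classes of
\begin{itemize}
\item the $\varphi$-stable refining subalgebras $(E,H)$, regarded as graded
$\KK$-algebras with a group action, and
\item if $\chr\FF\ne2$, the $\varphi$-invariant graded $\FF$-subalgebras $\cD^0$
with $\cD=\cD^0\otimes_\FF\KK$ (\emph{$\FF$-forms}), regarded as graded
$\FF$-algebras.
\end{itemize}
\end{df}

\begin{proposition}\label{pr:common}
Let $\varphi_1,\dots,\varphi_q$ be involutions of $\cD$, with $q\ge1$. Then
$\bigcap_i\cS(\varphi_i)\ne\varnothing$ if and only if there are $c_i\in\Dg$ and
a proper refinement of $\Gamma_\cD$ that is preserved by all the involutions
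$\Int(c_i)^{-1}\varphi_i\Int(c_i)$.
\end{proposition}

\begin{proof}
A common element of the sets is represented, for each $i$, by an element $x_i$, a
refining subalgebra or an $\FF$-form. We may assume that the $x_i$ have equal
squares. Lemma~\ref{lm:SN} gives $c_i$ such that $\Int(c_i)$ carries the first
representative to the $i$-th. (Apply it to $\KK[x_1]$, to $E$, or to the
$\KK$-linear extension of an isomorphism of forms.) The required refinement is
given by the eigenspaces of $\Int(x_1)$, by Lemma~\ref{lm:Gal}(i), or by
$\cD^0\oplus\bj\cD^0$, where $0\ne\bj\in\KK$ is skew.

For the converse, note that $\cS(\varphi)$ does not change when $\varphi$ is
conjugated by $\Int(c)$ with $c\in\Dg$. So we may assume that all $\varphi_i$
preserve a proper refinement, with support $T'$.

In the quadratic case, $T'$ is elementary by Lemma~\ref{lm:elem}. Choose a
character $\chi$ of $T'$ that acts nontrivially on $\cD_e$. Multiplying by a
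character of $T$, we can make it act trivially on $\KK$. Then $\chi=\Int(x)$,
where $x\notin\cC$ is homogeneous for the refinement. The element $x^2$ is
central of degree $e$, so $x^2\in\FF$. Since $\varphi_i$ commutes with $\chi$ and
preserves degrees, $\varphi_i(x)=\pm x$.

In the other cases, if the refinement is of Type I, apply Lemma~\ref{lm:Gal}(ii)
as in Proposition~\ref{pr:noinv}(i). If it is of Type II, then $T'$ is
elementary. The components with degrees in a complement of $\langle f\rangle$
then add up to an $\FF$-form that is invariant under all $\varphi_i$.
\end{proof}

\section{Fine gradings on associative algebras with involution}\label{se:fine}

\subsection{Fineness criteria}

Let $(\cD,\varphi_0)$ be central simple as an algebra with involution, and let
$\Gamma$ be the grading of $\cR=\cM(\cD,\varphi_0,q,s,\ul d,\delta)$. Call two
involutions of $\cD$ \emph{conjugate} if they are conjugate by some $\Int(c)$
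with $c\in\Dg$. Thus $\varphi_1$ and $\varphi_2$ are conjugate if and only if
$d_2\in\FF^\times\varphi_0(c)d_1c$ for some $c\in\Dg$.

In the unitary case with $(q,s)=(2,0)$, we put $d=d_1^{-1}d_2$ and consider two
further conditions.
\begin{enumerate}
\item[(U1)] For some $c\in\Dg$, the element $w=\varphi_1(c)dc$ lies in a
commutative $\varphi_1$-invariant graded $\KK$-subalgebra $E\subset\cD$ with the
following property. The algebra $E[X]/(X^2-w)$ is Galois over $\KK$ for an
abelian group that preserves all $E_t$ and $E_tX$, and this group is inverted by
the extension of $\varphi_1|_E$ that fixes $X$.
\item[(U2)] There are a degree-preserving $\KK$-antilinear automorphism $\theta$
of $\cD$ and $a\in\Dg$, with $\deg a=\deg d$, such that
\[
\theta\varphi_1=\varphi_2\theta,\quad \theta(a)=a,\quad
\theta^2=\Int(a^{-1}),\quad \varphi_1(a)a=d\,\theta(d).
\]
\end{enumerate}

\begin{theorem}\label{th:main}
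Over any field $\FF$, the grading $\Gamma$ is fine if and only if both of the
following conditions hold.
\begin{enumerate}
\item[(F1)] If $q\ge1$, then
$\cS(\varphi_1)\cap\dots\cap\cS(\varphi_q)=\varnothing$. If $q=0$, then
$\cS(\varphi_0')=\varnothing$ for every involution $\varphi_0'$ of $\cD$ of the
same kind as $\varphi_0$.
\item[(F2)] If $(q,s)=(2,0)$ and $\chr\FF\ne2$, then, in the quadratic case,
$\varphi_1$ and $\varphi_2$ are not conjugate and, in the unitary case, neither
{\rm(U1)} nor {\rm(U2)} holds.
\end{enumerate}
\end{theorem}

Call a refinement of $\Gamma$ \emph{mixing} if some $\veps_i$ is not homogeneous
for it. Such a refinement is proper. We prove the theorem by showing that (F2)
excludes exactly the mixing refinements and (F1) excludes exactly the other
proper ones. Part (i) of the next lemma, and the matrix $A$ in its proof, adapt
ideas from \cite[Theorem 3.30]{EKmon} and \cite[\S4.3]{EKR}.

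\begin{lemma}\label{lm:mix}
Let $\Gamma'$ be a mixing refinement of $\Gamma$.
\begin{enumerate}
\item[(i)] We have $(q,s)=(2,0)$ and $\chr\FF\ne2$. Moreover, $\Gamma'$ is a
division grading, whose support $T'$ maps onto $T\cup zT$, where $z=g_1g_2^{-1}$
and $z^2=t_1t_2^{-1}$.
\item[(ii)] In the quadratic case, and also if $\Gamma'$ is of Type I and $T'$
has no element of order $4$, the involutions $\varphi_1$ and $\varphi_2$ are
conjugate.
\end{enumerate}
Furthermore, a mixing refinement exists if and only if {\rm(F2)} fails.
\end{lemma}

\begin{proof}
For $i\ne j$ and $g=g_ig_j^{-1}$, (R2) gives
\[
\cR_g\cR_{g^{-1}}=E_{ii}\otimes\cD_e+E_{\sigma(j)\sigma(j)}\otimes\cD_e .
\]
This algebra is graded for $\Gamma'$, so its identity element is homogeneous.
Taking $j=\sigma(i)$, we see that $\veps_i$ is homogeneous for $i>q$. If $i\le q$
and $k\ge3$, then $\veps_i$ is the product of the identity elements obtained from
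two values of $j$. Since the case $k=1$ is trivial, only $(q,s)=(2,0)$ remains.

Now $\cR_e=\cD_e\times\cD_e$, whose only nontrivial idempotents are $\veps_1$ and
$\veps_2$. So $(\cR,\Gamma')$ is graded-simple and has no nontrivial homogeneous
idempotent. It is therefore a graded-division algebra. By (R3), we may assume
that $d_1=1$ and $d_2=d$.

\smallskip
\noindent$\bullet$\quad \emph{$\Gamma'$ of Type I.} Choose a cyclic quotient $H$
of $T'$, of prime power order, for which $\veps_1$ is not in the identity
component. The algebra $E$ of Lemma~\ref{lm:Gal}(ii) does not commute with
$\veps_1$, so it contains an invertible homogeneous antidiagonal matrix $A$.
Hence $E=E^+\oplus E^+A\simeq E^+[X]/(X^2-A^2)$, where $E^+$ is the diagonal
part. As $E$ is \'etale, $\chr\FF\ne2$. This completes (i), since Type II does
not occur in characteristic $2$. We also see that $|H|=\dim_\KK E$ is a power of
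$2$.

In the unitary case, we may take $A$ symmetric. Rescaling the second basis vector
replaces $d$ by some $w=\varphi_1(c)dc$ and makes $A_{21}=1$. Symmetry then
forces
\[
A=\begin{bmatrix}0&w\\1&0\end{bmatrix}.
\]
The elements of $E^+$ commute with $A$, so they have the form $\diag(y,y)$. This
is (U1). Conversely, assume (U1) and replace $d_2$ by $w$. The matrix $A$ is
symmetric, and it is homogeneous by \eqref{eq:rel}. The assignments
$y\mapsto\diag(y,y)$ and $X\mapsto A$ give a $\varphi$-stable graded Galois
subalgebra of $\cR$ that does not commute with $\veps_1$. Lemma~\ref{lm:Gal}(i)
provides a mixing refinement.

\smallskip
\noindent$\bullet$\quad \emph{Proof of} (ii). Some character $T'\to\{\pm1\}$
moves $\veps_1$ and acts trivially on $\KK$. In Type I without elements of order
$4$, this holds because $|H|=2$. In the quadratic case, it holds because $T'$ is
elementary and we can multiply by a character of $T\cup zT$. This character sends
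$\veps_1$ to $\veps_2$. So it induces a $\KK$-linear graded isomorphism
$(\cD,\varphi_1)\to(\cD,\varphi_2)$, and Lemma~\ref{lm:SN} applies.

Conversely, if $\chr\FF\ne2$ and $\varphi_1,\varphi_2$ are conjugate, we can
arrange that $d_2=w\in\FF^\times$. Then the eigenspaces of $\Int(A)$ give a
mixing refinement.

\smallskip
\noindent$\bullet$\quad \emph{The unitary case with $\Gamma'$ of Type II.} Here
$T'$ is elementary, and its character group is generated by the characters with
$\chi(f)=-1$. So such a refinement exists if and only if $(\cR,\varphi,\Gamma)$
has a degree-preserving $\KK$-antilinear automorphism $\psi$ of order $2$ with
$\psi(\veps_1)=\veps_2$.

For an antilinear automorphism $\psi$ interchanging $\veps_1$ and $\veps_2$,
define $\theta$ and $a$ by $\psi(E_{11}\otimes y)=E_{22}\otimes\theta(y)$ and
$\psi(E_{21}\otimes1)=E_{12}\otimes a$. Then
\[
\psi(Y)=B\,\theta(Y)B^{-1},\qquad B=\begin{bmatrix}0&a\\1&0\end{bmatrix}.
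\]
This map preserves degrees if and only if $\theta$ does and $a$ is homogeneous of
degree $\deg d$. Since $B\theta(B)=\diag(a,\theta(a))$, we have $\psi^2=\id$ if
and only if $\theta(a)=a$ and $\theta^2=\Int(a^{-1})$. It suffices to check
$\psi\varphi=\varphi\psi$ on $E_{11}\otimes\cD$ and on $E_{21}\otimes1$. There it
reads $\theta\varphi_1=\varphi_2\theta$ and
$\theta(d)a^{-1}=d^{-1}\varphi_1(a)$, respectively. These are the conditions of
(U2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma~\ref{lm:mix}, it remains to show that (F1) fails if and only if $\Gamma$
has a proper refinement that is not mixing.

Suppose that (F1) fails. By Proposition~\ref{pr:common}, (R1) and (R3), we may
assume that $\varphi_0,\varphi_1,\dots,\varphi_q$ all preserve a proper
refinement $\cD'$ of $\cD$, and that $\delta=1$ if $q\ge1$. Then $\Int(d_i)$
preserves the degrees of $\cD'$. By Lemma~\ref{lm:SN}, $d_i\in\KK y$ with $y$
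homogeneous in $\cD'$.

We claim that $d_i$ is itself homogeneous in $\cD'$. This is clear if $\cD'$ is
of Type I. In Type II, the components of $d_i$ in $\FF y$ and $\FF\bj y$ are both
symmetric. Since $y$ and $\bj y$ cannot both be symmetric, one component
vanishes. Thus $\cM(\cD',\varphi_0,q,s,\ul d,\delta)$ is defined, and it has the
same underlying algebra with involution as $\cR$. By \eqref{eq:rel}, the map
$T'\to T$ extends to the grading groups, with $g_i\mapsto g_i$. We obtain a
proper refinement of $\Gamma$ that is not mixing.

Now assume (F1), and let $\Gamma'$ be a refinement for which all $\veps_i$ are
homogeneous. It induces a refinement $\Gamma'_i$ of $\Gamma_\cD$ on each
$\veps_i\cR\veps_i$. Choose a nonzero $\Gamma'$-homogeneous element
$E_{i1}\otimes c_i$. Then $c_i\in\Dg$, and $E_{1i}\otimes c_i^{-1}$ is
homogeneous of the inverse degree. So $\Int(c_i)$ carries $\Gamma'_1$ to
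$\Gamma'_i$, preserving degrees.

For $i\le q$, it follows that $\Int(c_i)^{-1}\varphi_i\Int(c_i)$ preserves
$\Gamma'_1$. If $q=0$, the space $\veps_1\cR\veps_2$ is $\varphi$-invariant, so it
contains a $\Gamma'$-homogeneous element $y\ne0$ with $\varphi(y)=\pm y$. Let
$y'\in\veps_2\cR\veps_1$ satisfy $yy'=\veps_1$. Then $x\mapsto y\varphi(x)y'$ is
an involution of $\veps_1\cR\veps_1$, of the same kind as $\varphi$, that
preserves $\Gamma'_1$. In both cases, Proposition~\ref{pr:common} and (F1) show
that $\Gamma'_1$ is not a proper refinement.

Multiplying by $E_{i1}\otimes c_i$ and $E_{1j}\otimes c_j^{-1}$, we find that
each $E_{ij}\otimes\cD_t$ lies in a single component of $\Gamma'$. For $i=j$,
this component does not depend on $i$. For $i\ne j$, the two summands in (R2) are
interchanged by $\varphi$, so they have the same degree. Hence $\Gamma'$ splits
no component of $\Gamma$.
\end{proof}

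\subsection{The exchange involution}

The next result extends \cite[Theorem 4.11]{EKR}, where $\cD_e=\FF$ and
$\chr\FF\ne2$.

\begin{theorem}\label{th:ex}
Let $\cD$ be a central simple graded-division algebra over any field $\FF$. The
grading of $\cM^\ex(\cD,k)$ is fine if and only if $\cD$ has no refining
subalgebra and at least one of the following holds: $k\ge3$, $\chr\FF=2$, or the
graded algebra $\cD$ has no involution.
\end{theorem}

\begin{proof}
The Type I refinements correspond to the refinements of $\cM(\cD,k)$. By
\cite[Theorem 8]{R20}, that grading is fine if and only if $\Gamma_\cD$ is, so
Proposition~\ref{pr:noinv}(i) accounts for them.

Let $\Gamma'$ be a Type II refinement on $\cR=\cM^\ex(\cD,k)$. Then
$\chr\FF\ne2$ and $\cR$ is graded-simple for $\Gamma'$. For $i\ne j$ and
$g=g_ig_j^{-1}$, the algebra $\cR_g\cR_{g^{-1}}$ has identity element
$(\veps_i,\veps_j)$, which is therefore homogeneous. If $k\ge3$, the product
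$(\veps_1,\veps_2)(\veps_1,\veps_3)=(\veps_1,0)$ generates a proper graded ideal,
which is impossible.

So $k\le2$, and $\veps=(\veps_1,\veps_k)$ is a primitive homogeneous idempotent.
Thus $\veps\cR\veps\simeq\cD\times\cD^\op$ is the graded-division algebra of
$\Gamma'$. By (R1) and Lemma~\ref{lm:elem}, it has an involution of the second
kind and an elementary support. Compose this involution with a character such
that $\chi(f)=-1$. The result is an involution that is trivial on the center, and
it restricts to an involution of the graded algebra $\cD$.

For the converse we use the construction in \cite[Theorem 4.11]{EKR}. An
involution $\varphi_0$ of $\cD$ gives an involution $\varphi$ of $\cM(\cD,k)$ for
$k\le2$. For $k=2$, apply $\varphi_0$ to the entries and interchange the diagonal
ones. If $\chr\FF\ne2$, the eigenspaces of $(x,y)\mapsto(\varphi(y),\varphi(x))$
give a Type II refinement.
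\end{proof}

\subsection{The equivalence problem}

Put $\cO(d)=\{cd\varphi_0(c)\mid c\in\Dg\}$. Let $A^+$ be the group of pairs
$(c,\psi)$, where $\psi$ is a self-equivalence of $\cD$ and $c\in\Dg$ satisfies
$\varphi_0(c)=c$ and $\Int(c)\psi\varphi_0\psi^{-1}=\varphi_0$. It acts by
$\cO(d)\mapsto\cO(c\psi(d))$.

\begin{corollary}\label{cor:class}
Over any field, the fine gradings on central simple algebras with involution are,
up to equivalence, exactly the following.
\begin{enumerate}
\item[(1)] The gradings of $\cM(\cD,\varphi_0,q,s,\ul d,\delta)$ that satisfy
{\rm(F1)} and {\rm(F2)}. Fix one $\varphi_0$ for each equivalence class of $\cD$,
and take $\delta=1$ for the second kind. A complete set of invariants then
consists of the class of $\cD$, the numbers $q,s,\delta$, and the $A^+$-orbit of
the multiset $\{\cO(d_1),\dots,\cO(d_q)\}$.
\item[(2)] The gradings of $\cM^\ex(\cD,k)$ that satisfy the conditions of
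Theorem~\ref{th:ex}. A complete set of invariants consists of $k$ and the
unordered pair of equivalence classes of $\cD$ and $\cD^\op$.
\end{enumerate}
\end{corollary}

\begin{proof}
The list follows from (R1) and Theorems~\ref{th:main} and~\ref{th:ex}. The
invariants in (1) are those of \cite[Theorem 5.4 and Corollary 5.7]{EKR}. In (2),
an equivalence either preserves or interchanges the two factors, and
$\cM(\cD,k)^\op$ is equivalent to $\cM(\cD^\op,k)$ by transposition. By
\cite[Remark 11]{R20}, the class of $\cM(\cD,k)$ determines and is determined by
$k$ and the class of $\cD$.
\end{proof}

\section{Finite and local fields}\label{se:local}

In this section $\FF$ is finite or a nonarchimedean local field, and
$\chr\FF\ne2$. Let $\kappa$ be the residue field, with $\kappa=\FF$ in the finite
case, and let $p=\chr\kappa$. In the local case, $v$ is the valuation, $\pi$ is a
uniformizer of $\FF$ with $v(\pi)=1$, and for odd $p$ we fix a nonsquare unit
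$u$. Congruences are taken modulo the maximal ideal. We write $T=T_0\times T_p$,
where $T_p$ is the $p$-primary component. For ramification theory and local class
field theory, see \cite{Serre}.

\subsection{The quadratic case}

We begin with formulas that hold over any field of characteristic not $2$. By
Lemmas~\ref{lm:elem} and~\ref{lm:dec}, $\cD=\cB\otimes\cQ\otimes\KK$. (In
Type~II, first split off $\KK$ by choosing a complement of $\langle f\rangle$ in
$T$.) Every nonzero homogeneous element of $\cQ\otimes\KK$ has its square in
$\FF^\times$ and is symmetric or skew for every involution. So the sets
$\cS(\varphi_i)$ have a common element if and only if the corresponding sets for
$\cB$ do. For $t$ in the support of $\cB$, put
\[
\cS_t(\varphi)=\{b\in\FF^\times\mid(t,b\FF^{\times2})\in\cS(\varphi|_\cB)\}.
\]

Suppose first that $\cD_e=\LL$. Then $\cS_e(\varphi)=\varnothing$. For $t\ne e$,
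choose $0\ne x\in\cB_t$ with $\varphi(x)=\pm x$. By \eqref{eq:tau},
\begin{equation}\label{eq:St}
\cS_t(\varphi)=\FF^\times\cap x^2P,\qquad
P=\{l\,t(l)\mid l\in\LL^\times,\ t\tau(l)=\pm l\}.
\end{equation}
Write $\MM=\LL^t$ and $\LL=\MM(\sqrt a)$. Then $P=N_{\LL/\MM}(\LL^\times)$ if
$\tau=t$, and $P=\{1,-a\}\MM^{\times2}$ if $\tau=\id$.

Suppose next that $\cD_e$ is a quaternion algebra over $\FF$, so that
$\cB=\cD_e$. If $\varphi|_\cB$ is the standard involution, then $\cS_e(\varphi)$
consists of the squares of all nonzero pure quaternions. Otherwise
$\varphi|_\cB$ has a skew element $y\ne0$, and its symmetric pure quaternions are
those that anticommute with $y$. Hence
\begin{equation}\label{eq:Se}
\cS_e(\varphi)=y^2\FF^{\times2}\cup\{b\mid(y^2,b)_\FF\simeq\cD_e\}.
\end{equation}

\emph{Over every finite or local field, including the dyadic ones, these two
situations are the only ones.} Indeed, $\cB$ has exponent at most $2$, and
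$\cD_e$ is Brauer equivalent to $\cB\otimes\LL$, which splits if $\LL\ne\FF$. For
odd $p$, the answer is as follows.

\begin{theorem}\label{th:quad}
Let $p$ be odd. In the quadratic case, the grading of
$\cM(\cD,\varphi_0,q,s,\ul d,\delta)$ is fine if and only if one of the following
holds:
\begin{enumerate}
\item[(a)] $\cD_e=\FF$, and $t_1\ne t_2$ if $(q,s)=(2,0)$;
\item[(b)] $-1\notin\FF^{\times2}$, $\cD_e=\LL=\FF(\sqrt{-1})$, and there are
$i,j\le q$ such that $\varphi_i$ and $\varphi_j$ are trivial on $\LL$ and
$(d_i^{-1}d_j)^2\notin\FF^\times\LL^{\times4}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\cD_e=\FF$, all sets $\cS(\varphi)$ are empty, and $\varphi_1,\varphi_2$ are
conjugate exactly when $t_1=t_2$. There are three other cases.

\smallskip
\noindent$\bullet$\quad \emph{$\cD_e$ is a quaternion algebra over a local
field.} Then $u\in\cS_e(\varphi)$ for every $\varphi$. Indeed, in \eqref{eq:Se}
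either $y^2\in u\FF^{\times2}$, or $v(y^2)$ is odd and $(y^2,u)_\FF$ is a
division algebra. So (F1) fails.

\smallskip
\noindent$\bullet$\quad \emph{$\cD_e=\LL=\FF(\sqrt u,\sqrt\pi)$.} Choose $t$ with
$\MM=\FF(\sqrt u)$. We show that $\cS_t(\varphi)=\FF^\times$ for every $\varphi$,
so that (F1) fails. If $\tau\in\{\id,t\}$, then
$P=\{1,-\pi\}\MM^{\times2}=N_{\LL/\MM}(\LL^\times)$, which contains $\FF^\times$.
It also contains $x^2$, because the centralizer $(\pi,x^2)_\MM$ of $\MM$ in $\cB$
is split. For the other $\tau$, the element $x^2$ is fixed by $t$ and $\tau$, so
it lies in $\FF$. In this case $P$ contains the norms from the ramified extension
$\LL^{t\tau}/\FF$, and also $u=\sqrt u\;t(\sqrt u)$. Hence $P\supset\FF^\times$.

\smallskip
\noindent$\bullet$\quad \emph{$\cD_e=\LL=\FF(\sqrt a)$.} Let $t\ne e$. The
squares of the nonzero elements of $\cB_t$ form one coset of $N(\LL^\times)$. By
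\eqref{eq:St}, $\cS_t(\varphi)$ is this whole coset if $\tau\ne\id$. If
$\tau=\id$, it is a coset of $\{1,-a\}\FF^{\times2}$ inside it. The group
$N(\LL^\times)/\FF^{\times2}$ has order $2$, so (F1) fails unless $-a$ is a
square.

Let $a=-1$, and let $\varphi_i,\varphi_j$ be trivial on $\LL$. Then
$d_i^{-1}d_j=ly$ with $l\in\LL$ and $y\in\cQ\otimes\KK$ homogeneous, and
$\varphi_j=\Int(l^{-1})\varphi_i$ on $\cB$. If $x\in\cB_t$ is symmetric or skew
for $\varphi_i$, then $l^{-1}x$ is so for $\varphi_j$. Therefore
$\cS_t(\varphi_j)=N(l)^{-1}\cS_t(\varphi_i)$. By Hilbert's Theorem 90, $N(l)$ is
a square if and only if $l\in\FF^\times\LL^{\times2}$. As
$\sqrt{-1}=(1+\sqrt{-1})^2/2$, this is equivalent to
$l^2\in\FF^\times\LL^{\times4}$. Since $y^2\in\FF^\times$, condition (F1) is
equivalent to (b). Finally, (b) implies (F2), because conjugate involutions have
equal sets $\cS(\varphi)$.
\end{proof}

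\subsection{The exchange involution}

The following test will also be used in the unitary case.

\begin{lemma}\label{lm:test}
Let $\FF$ be local and let $\cD$ be of Type I with $\cD_e=\LL$. Take $t\in T_0$
and $0\ne x\in\cD_t$, and suppose that $t^m$ acts trivially on the residue field
of $\LL$. For $0\ne c\in\cD_k$ with $k\in K$, write $xc=\lambda cx$. Then
$\lambda$ is a unit of $\LL$. If
$\lambda\,t(\lambda)\cdots t^{m-1}(\lambda)\equiv1$ for some uniformizer $c$ of
$\LL$, and for some $c$ in each $\cD_k$, then $t^m=e$.
\end{lemma}

\begin{proof}
The element $\lambda$ has reduced norm $1$, so it is a unit. The given product
equals $x^mcx^{-m}c^{-1}$. The condition for a uniformizer puts $t^m|_\LL$ in the
wild inertia group, so $t^m\in K$. The other conditions say that
$\beta(t^m,k)\equiv1$ for all $k$. These are roots of unity of order prime to
$p$, so they equal $1$. As $\beta$ is nondegenerate, $t^m=e$.
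\end{proof}

\begin{theorem}\label{th:inner}
Let $\cD$ be a central simple graded-division algebra over $\FF$.
\begin{enumerate}
\item[(i)] Let $\FF$ be local. Then $\Gamma_\cD$ is fine if and only if
$\cD_e=\LL$ and the following holds for every $t\in T\smallsetminus K$ whose
order $n$ is the order of a root of unity in $\FF$. Put $\MM=\LL^t$ and
$r=[\LL:\MM]$, and choose any $0\ne x\in\cD_t$. Then some
$y\in\MM\cap\LL^{\times r}$ with $N_{\MM/\FF}(y)=1$ has Hilbert symbol
$(x^n,y)_n\ne1$ over $\MM$.
\item[(ii)] Let $\FF$ be finite, or local with no root of unity of order $p$. The
grading of $\cM^\ex(\cD,k)$ is fine if and only if $\cD_e$ is commutative,
$T_{[|\kappa|-1]}=K$, and either $k\ge3$ or $T$ is not an elementary $2$-group.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\cD_e\ne\LL$, then $\FF$ is local and $\cD_e$ contains a proper unramified
extension of $\LL$. This field is abelian over $\FF$, so it is a refining
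subalgebra. From now on, let $\cD_e=\LL$.

(i) By local class field theory, $\MM(\sqrt[n]c)$ is abelian over $\FF$ if and
only if $c$ is orthogonal to $\ker N_{\MM/\FF}$ for the Hilbert symbol. As $x$
varies in $\cD_t$, the element $x^n$ runs through a coset of
$N_{\LL/\MM}(\LL^\times)^{n/r}$. The orthogonal complement of this group is
$\MM\cap\LL^{\times r}$, which contains $\MM^{\times n}$. By duality in the finite
group $\MM^\times/\MM^{\times n}$, the coset contains a suitable $c$ if and only
if $x^n$ is orthogonal to $\LL^{\times r}\cap\ker N_{\MM/\FF}$. Now apply
Proposition~\ref{pr:noinv}(ii).

(ii) Let $m=|\kappa|-1$, the number of roots of unity in $\FF$. By
\eqref{eq:roots}, $K\subset T_{[m]}$. If equality holds, $\Gamma_\cD$ is fine by
Proposition~\ref{pr:noinv}(ii). If it does not hold and $\FF$ is finite, the same
proposition shows that $\Gamma_\cD$ is not fine.

So let $\FF$ be local and $T_{[m]}\ne K$. We claim that any $t\in T_0$ acting
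trivially on the residue field of $\LL$ satisfies $t^m=e$. In the notation of
Lemma~\ref{lm:test}, the residue of $\lambda$ does not change when $x$ and $c$
are multiplied by units of $\LL$. Conjugation by an element of $\Dg$ multiplies
them by elements of reduced norm $1$, hence by units. So the residue of $\lambda$
is $T$-invariant and lies in $\kappa$. Therefore $\lambda^m\equiv1$, and the
claim follows from that lemma.

If the inertia group of $\LL/\FF$ is not a $p$-group, let $t\in T_0$ lift a
generator of its prime-to-$p$ part. Otherwise take any
$t\in T_{[m]}\smallsetminus K$. In both cases $t\notin K$, its order $n$ divides
$m$, and the ramification index of $\MM=\LL^t$ is a power of $p$. Hence
$x^n\in\pi^a\omega\,\MM^{\times n}$ for some $a\in\ZZ$ and some root of unity
$\omega$. It follows that $\MM(\sqrt[n]{x^n})$ is abelian over $\FF$, and
$\Gamma_\cD$ is not fine.

It remains to apply Theorem~\ref{th:ex}. If $\cD$ has an involution, then $T$ is
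elementary by Lemma~\ref{lm:elem}. Conversely, if $T$ is elementary and
$T_{[m]}=K$, then $T=K$ and $\cD_e=\FF$. So $\cD$ is a tensor product of graded
quaternion algebras, and it has an involution.
\end{proof}

\subsection{The unitary case}

Here we assume that \emph{$p$ is odd and no root of unity of order $p$ lies in
$\KK\smallsetminus\FF$}. The number $m$ of roots of unity of norm $1$ in $\KK$ is
then $|\kappa|+1$ if $\FF$ is finite or $\KK/\FF$ is unramified, and $2$ if
$\KK/\FF$ is ramified. By \eqref{eq:roots}, $K\subset T_{[m]}\subset T_0$. Every
component of $\cD$ contains nonzero symmetric elements, for any involution.

\begin{lemma}\label{lm:unitary}
We have $\cD_e=\LL$ and $T_0=T_{[m]}$. If $\FF$ is finite, then $T=K$. If
$\KK/\FF$ is unramified, then $\LL/\KK$ is totally ramified and $T_0/K$ is
cyclic. If $\KK/\FF$ is ramified, then $|T_0/K|$ equals the residue degree of
$\LL/\FF$ and is at most $2$.
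\end{lemma}

\begin{proof}
Over a finite or local field, a division algebra with an involution of the second
kind is commutative \cite[Chapter 10, \S2]{Sch}. So $\cD_e=\LL$. By
\eqref{eq:tau}, $\LL/\FF$ is Galois with group $G=\langle T/K,\tau\rangle$, and
all elements outside $T/K$ are involutions. They generate $G$, so the cyclic
quotients of $G$ have order at most $2$. This settles the finite case.

In the local case, the inertia group $I$ has index at most $2$ in $G$. If
$\KK/\FF$ is unramified, then $I=T/K$. If it is ramified, then $I$ is also
generated by involutions. Its tame quotient thus has order $2$, and $I\cap(T/K)$
is a $p$-group. This proves the last two assertions.

Let $t\in T_0\smallsetminus K$, and take $x$ and $c$ in Lemma~\ref{lm:test} to be
symmetric. Applying $\varphi$ to $xc=\lambda cx$ gives
$\lambda\cdot t\tau(\lambda)=1$. In the unramified case, $t\tau$ acts as the
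Frobenius on the residue field, so $\lambda^m\equiv1$. Moreover, $\LL^\tau$
contains a uniformizer of $\LL$. In the ramified case, twist $\varphi$ by a
symmetric element of $\cD_t$, if necessary, so that $\tau\in I$. Then
$\lambda\,t(\lambda)\equiv1$, and the condition for a uniformizer holds because
$t^2\in K$. In both cases Lemma~\ref{lm:test} gives $t^m=e$.
\end{proof}

\begin{theorem}\label{th:unitary}
Under the above assumptions, the grading of
$\cM(\cD,\varphi_0,q,s,\ul d,\delta)$ is fine if and only if one of the following
holds:
\begin{enumerate}
\item[(a)] $T_0=K$, the group $T$ is not an elementary $2$-group and, if
$(q,s)=(2,0)$, the element $(t_1t_2^{-1})^{m/2}$ has even order;
\item[(b)] $\KK/\FF$ is ramified, $-1\notin\FF^{\times2}$, $T_0\ne K$ and
$T_p\ne\{e\}$. Moreover, for one (equivalently, every)
$t\in T_0\smallsetminus K$, there are $i,j\le q$ with the following properties.
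The involutions $\varphi_i$ and $\varphi_j$ act trivially on the residue field of
$\LL$. For nonzero $x_i,x_j\in\cD_t$ with $\varphi_i(x_i)=x_i$ and
$\varphi_j(x_j)=x_j$, exactly one of $x_i^2$ and $x_j^2$ is a square in $\LL^t$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:elem}, a Type II refinement of $\cD$ or of $\cR$ can exist only
if $T$ is elementary. We distinguish four cases.

\smallskip
\noindent$\bullet$\quad \emph{$T_0=K$.} By \eqref{eq:roots} and
\eqref{eq:Kprime}, no proper Type I refinement of $\cD$ admits an involution. If
$T$ is elementary, then $\LL=\KK$, and the algebra $\cQ$ of Lemma~\ref{lm:dec} is
an $\FF$-form invariant under all involutions. So (F1) holds exactly when $T$ is
not elementary. Assume this, and let $(q,s)=(2,0)$.

If there is a mixing refinement, then Lemma~\ref{lm:unitary} applied to it shows
that $z^m=(t_1t_2^{-1})^{m/2}$ has $p$-power order, which is odd. Conversely,
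suppose that this order is odd, and normalize $d_1=1$. Elements of $T_p$ are
squares, so by (R3) we may assume that $\deg d_2\in K$. Its order $n$ then
divides $m/2$. Extend $\beta(\deg d_2,\cdot)$ trivially to $T_p$. By
Lemma~\ref{lm:dec}(i), we get a symmetric element $a$ of degree $\deg d_2$ with
$a^n\in\FF$, and $d_2=la$ for some $l\in\LL^\tau$.

The norms from $\LL$ have index at most $2$ in $(\LL^\tau)^\times$. Since
$[\LL^\tau:\FF]$ is odd, an element of $\FF$ that is not a norm from $\KK$ is not
among them. Hence $l\in\FF^\times N_{\LL/\LL^\tau}(\LL^\times)$, and we may
replace $d_2$ by some $w\in\FF^\times a$. Now $E=\KK[w]$ satisfies (U1): on
$E[X]/(X^2-w)=\KK[X]/(X^{2n}-w^n)$, use the group generated by $X\mapsto\zeta X$,
where $\zeta$ has order $2n$ and norm $1$. This proves that (a) is the criterion
when $T_0=K$.

\smallskip
\noindent$\bullet$\quad \emph{$T_0\ne K$ and $\KK/\FF$ is unramified.} Let
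$t\in T_0$ generate $T_0/K$, let $n$ be its order, and put $\MM=\LL^t$. The index
$[v(\MM^\times):\ZZ]$ is a power of $p$. So, multiplying by an element of $\MM$,
we find an element of $\cD_t$ whose $n$-th power has valuation $a\in\ZZ$. Fix
this $a$.

For any involution $\varphi$, the symmetric elements of $\cD_t$ form a line over
$\LL^{t\tau}$, and $\LL/\LL^{t\tau}$ is unramified. Hence there is a symmetric
$x\in\cD_t$ with $v(x^n)=a$. We have $x^n\in\MM^\tau$, and $\MM^\tau$ has residue
field $\kappa$. After multiplying $x$ by a principal unit of $\MM^\tau$, we get
$x^n=\pi^a\omega$ with $\omega^{|\kappa|-1}=1$. Since $n$ divides $|\kappa|+1$,
the element $\omega$ is an $n$-th power in $\KK$. Thus
$\KK[x]\simeq\KK[X]/(X^n-\pi^a)$, with the action $x\mapsto\zeta x$ for
$\zeta^n=1$, is a $\varphi$-stable refining subalgebra. Its class does not depend
on $\varphi$, so (F1) fails.

\smallskip
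\noindent$\bullet$\quad \emph{$T_0\ne K$, $\KK/\FF$ is ramified and
$T_p=\{e\}$.} Then $T$ is elementary and $\LL=\KK(\sqrt u)$. In
Lemma~\ref{lm:dec} we have $\cB=\LL\oplus\LL x$, where $x$ can be taken symmetric
for a given $\varphi$, so that $x^2\in\FF$. Replacing $x$ by $\bj x$ if
necessary, we make $v(x^2)$ even. Then $x^2$ is a norm from $\FF(\sqrt u)$. The
$\varphi$-invariant $\FF$-form $(\FF(\sqrt u)\oplus\FF(\sqrt u)x)\otimes\cQ$
therefore has a class independent of $\varphi$, and (F1) fails.

\smallskip
\noindent$\bullet$\quad \emph{$T_0\ne K$, $\KK/\FF$ is ramified and
$T_p\ne\{e\}$.} Consider a proper refinement of $\cD$ that admits an involution.
It is of Type I, and $T'_0$ is elementary by Lemma~\ref{lm:unitary}. The kernel
of $T'\to T$ has order $[\LL:\LL']$, which is $2$ by \eqref{eq:Kprime}. So some
character $T'\to\{\pm1\}$ acts nontrivially on $\LL$. By Lemma~\ref{lm:dec}(i),
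it is $\Int(x)$, where $\deg x\in T_0\smallsetminus K$, $x^2\in\KK$, and $\KK x$
is preserved by all involutions of the refinement. Conversely, any symmetric $x$
of such a degree with $x^2\in\KK^\times$ generates a stable refining subalgebra.

For $t\in T_0\smallsetminus K$, let $\Sigma_t(\varphi)$ be the set of classes in
$\KK^\times/\KK^{\times2}$ of the squares of these symmetric $x\in\cD_t$. For
$q\ge1$, we have shown that (F1) fails if and only if the sets
$\Sigma_t(\varphi_i)$ have a common element for some $t$. The choice of $t$ does
not matter. Indeed, multiplication by $a_\chi$, for $\chi:T\to\{\pm1\}$, changes
$t$ by an arbitrary element of $K$ and multiplies all these classes by
$\chi(t)a_\chi^2$.

Put $\MM=\LL^t$. The extensions $\MM/\KK$ and $\MM^\tau/\FF$ have odd degree, so
they induce bijections on square classes. For any symmetric $0\ne x\in\cD_t$ we
have $x^2\in\MM^\tau$, and we can scale $x$ by $\MM^\tau$ so that $x^2\in\FF$.
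Thus $\Sigma_t(\varphi)$ is the image in $\MM^\times/\MM^{\times2}$ of
$x^2N_{\LL^{t\tau}/\MM^\tau}\bigl((\LL^{t\tau})^\times\bigr)$. In particular, it
is a nonempty subset of $\{1,u\}$, and (F1) fails if $q=0$.

If $\tau$ acts nontrivially on the residue field, then
$\LL^{t\tau}=\MM^\tau(\sqrt u)$. The norms include $u$, so
$\Sigma_t(\varphi)=\{1,u\}$. Otherwise $\LL^{t\tau}=\MM^\tau(\bj\sqrt u)$, and
the norms have image $\{1,-u\}$. So $\Sigma_t(\varphi)$ is a single class exactly
when $\tau$ is trivial on the residue field and $-1\notin\FF^{\times2}$. This
shows that (F1) is equivalent to (b). If (b) holds and $(q,s)=(2,0)$, then
$\varphi_1$ and $\varphi_2$ are not conjugate. By Lemmas~\ref{lm:unitary}
and~\ref{lm:mix}(ii), there is no mixing refinement.
\end{proof}

For the unitary case over dyadic fields, or when $\KK$ is generated over $\FF$ by
a $p$-th root of unity, we have only the general criterion of
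Theorem~\ref{th:main}.

\subsection{Examples}

In each of the three examples the grading is fine although $\Gamma_\cD$ is not.
Over a real closed field this never happens.

\begin{example}
Let $\FF=\FF_3$ and $\LL=\FF(\sqrt{-1})$. Let $\cD=\LL\oplus\LL x\simeq M_2(\FF)$
be graded by $\ZZ_2$, with $x^2=1$ and $xl=\bar lx$. Let $\varphi_0$ fix $\LL$
and $x$, and take $\ul d=(1+\sqrt{-1},1,1,1,1)$, $s=0$ and $\delta=1$. The norm
of $d_1$ is $-1$, so Theorem~\ref{th:quad}(b) applies. We obtain a fine
$\ZZ_2^5$-grading on $M_{10}(\FF_3)$ with an orthogonal involution.
\end{example}

\begin{example}
Let $\cD$ be the quaternion division algebra over $\QQ_2$, with the trivial
grading and the standard involution. Take $s=0$, $\delta=-1$, and pure
quaternions $d_1,\dots,d_7$ whose squares represent the seven nontrivial square
classes. For every class $b$, at least four classes have trivial Hilbert symbol
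with $b$. So some $d_i^2$ is different from $b$ and has trivial symbol with it.
By \eqref{eq:Se}, $b\notin\cS_e(\varphi_i)$. We obtain a fine $\ZZ_2^6$-grading
on $M_7(\cD)$ with an orthogonal involution.
\end{example}

\begin{example}
Let $\FF=\QQ_7$ and let $\KK/\FF$ be ramified. Let $\MM/\KK$ correspond to a
character of order $7$ of $\KK^\times/\FF^\times$, so that $\MM/\FF$ is dihedral.
Put $\LL=\MM(\sqrt u)$ and let $\cD$ be the skew group algebra of $\Gal(\LL/\KK)$
over $\LL$. An element of order $2$ in the inertia group of $\LL/\FF$ extends to
an involution $\varphi_0$ of $\cD$ that fixes the group elements. Take
$\ul d=(1,w)$, where $w\in\FF(\sqrt u)$ has norm $u$. If $t$ is the group element
of order $2$, then $x_1=t$ and $x_2=w^{-1}t$ have squares $1$ and $u^{-1}$. So
Theorem~\ref{th:unitary}(b) applies.
\end{example}

\section{Gradings on classical simple Lie algebras}\label{se:Lie}

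Let $\FF$ be any field of characteristic not $2$. Let $\cL$ be a central simple
Lie algebra of type $A_r$, $B_r$, $C_r$ or $D_r$, other than $D_4$, and other
than $A_2$ if $\chr\FF=3$. By \cite[\S6.2]{EKR}, there is a central simple
algebra with involution $(\cR,\varphi)$ such that $\cL$ is the derived algebra of
$\mathrm{Skew}(\cR,\varphi)$ modulo its center, and restriction is an isomorphism
of the automorphism group schemes. For $A_1$, one takes a quaternion algebra with
its standard involution. Such an isomorphism gives a bijection between the
equivalence classes of fine gradings \cite[Theorem 6.2]{EKR}. We conclude:

\begin{theorem}\label{th:Lie}
The fine gradings on $\cL$ are, up to equivalence, exactly those induced by the
gradings on $(\cR,\varphi)$ listed in Corollary~\ref{cor:class}, and they are
classified by the same invariants.

Suppose that $\FF$ is finite, a Laurent series field over a finite field, or
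$\QQ_p$ with $p\ge5$. Then the gradings in question are given by
\begin{itemize}
\item Theorem~\ref{th:quad} for type $A_1$, for series $B$, $C$ and $D$, and for
outer gradings in series $A$;
\item Theorem~\ref{th:inner}(ii) for inner gradings on special linear algebras of
rank at least $2$;
\item Theorem~\ref{th:unitary} for inner gradings on special unitary algebras of
rank at least $2$.\qed
\end{itemize}
\end{theorem}

\begin{remark}\label{rm:cyclic}
Let $\Delta$ be a central division algebra of prime degree, with the trivial
grading. Its refining subalgebras are its cyclic maximal subfields. By
Theorem~\ref{th:ex}, the $\ZZ^2$-grading on $\mathfrak{sl}_3(\Delta)$ (modulo its
center) is fine if and only if $\Delta$ is not cyclic. So a closed list valid
over all fields would decide Albert's cyclicity problem. Cyclicity is classical
in degrees $2$ and $3$, and the recent preprint \cite{BV} proves it in degree
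$5$. To our knowledge, the general case is open.
\end{remark}

\end{document}
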